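\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sixj}{\{\boldsymbol\pi\}}
\newcommand{\tl}{\mathrm{time}}
\newcommand{\spc}{\mathrm{space}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Ponzano--Regge Formula for Lorentzian Tetrahedra\\
with Spacelike and Timelike Edges}
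\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Ponzano--Regge asymptotic formula for the $6j$ symbols of the
Lorentz group $\mathrm{SO}(1,2)\cong\mathrm{PGL}(2,\R)$. The six labels may be
any mixture of unitary principal series and discrete series, which correspond
to spacelike and timelike edges. When the labels are the edge lengths of a
nondegenerate tetrahedron in Minkowski space without null faces, the symbol
oscillates with the Lorentzian Regge action and has amplitude
$(12\pi V)^{-1/2}$. When the Gram determinant has the opposite sign, it decays
faster than any power. We determine the Maslov phase in every causal sector. It
depends on the causal types of the faces, and the familiar shift by $\pi/4$ is
absent when the number of spacelike faces is odd. The proof includes the
estimates at infinity that the noncompact group requires.
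\end{abstract}

\tableofcontents

\section{Introduction}

The formula of Ponzano and Regge recovers Euclidean geometry from the
recoupling of angular momenta. If six large spins $j_e$ are such that the
numbers $L_e=j_e+\frac12$ are the edge lengths of a Euclidean tetrahedron with
volume $V$ and exterior dihedral angles $\theta_e$, then
\[
 \{6j\}\approx\frac1{\sqrt{12\pi V}}
 \cos\Big(\sum_eL_e\theta_e+\frac\pi4\Big).
\]
It was proposed in \cite{PR} and proved by Roberts \cite{Roberts}. The phase is
the Regge action, and for this reason the state sum built from $6j$ symbols is
read as a path integral for three-dimensional gravity. For the rotation group,
Lorentzian tetrahedra occur only in the regime of exponential decay \cite{BF}.

Lorentzian state sums were constructed by Freidel \cite{Freidel} and Davids
\cite{DavidsThesis}. They use the $6j$ symbols of the Lorentz group, with
discrete series on timelike edges and principal series on spacelike edges.
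Their interpretation as gravity rests on the expectation that these symbols
obey a Lorentzian Ponzano--Regge formula. All causal types of tetrahedra occur
in the sum, so the formula is needed for every mixture of the two series.

For six discrete series, Davids \cite{Davids} identified the symbol with an
$\mathrm{SU}(2)$ symbol with transformed spins, and so deduced its asymptotics
from the compact case. Freidel and Louapre \cite{FL} studied the squared
symbol through the stationary points of a group integral and found Lorentzian
Regge actions, in particular for six principal series; see also \cite{GI}.
Mixed causal types were treated in \cite{Simao,JSS} for a different object, a
coherent-state vertex in which a Gaussian factor is inserted on each spacelike
edge. Exact hypergeometric expressions for the symbols are given in
\cite{Groenevelt,VW}. To our knowledge, no asymptotic formula with an error
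estimate has been proved once a principal series occurs, and the constant phase
has not been determined for general causal types. This paper does both.

\medskip
{\it 1. Lorentzian labels and the main result.}

Label each edge $e$ of an abstract tetrahedron by a representation of
$G=\mathrm{PGL}(2,\R)$. A principal series $\mathcal P(t,\varepsilon)$, with
$t>0$ and $\varepsilon\in\{0,1\}$, makes the edge spacelike of length $L_e=t$.
A discrete series $\mathcal D(n)$, of weight $2n$, makes it timelike of length
$L_e=n-\frac12$. The squared lengths, $L_e^2$ and $-L_e^2$ respectively,
determine a $2\times2$ Gram matrix for each face and a $3\times3$ Gram matrix
$\Gamma$ for the three edges at a vertex. We call the lengths
\emph{admissible} if the Gram matrix of every face is nondegenerate and is not
negative definite.

If the lengths are admissible and $\det\Gamma<0$, they are those of a
tetrahedron $P_1P_2P_3P_4$ in Minkowski space of signature $(-,+,+)$. Let $V$
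be its volume. Let $N_a$ be the outward normal of the face opposite $P_a$,
normalized by $\ip{N_a}{P_b-P_a}=6V$ for $b\ne a$, and put
$\gamma_{ab}=\ip{N_a}{N_b}$. The dihedral angle at the edge $e$ common to the
faces $a$ and $b$ is
\begin{equation}\label{eq:angles}
 \theta_e=
 \begin{cases}
 \arg(\gamma_{ab}+6iVL_e)\in(0,\pi),& e\text{ timelike},\\[1mm]
 \dfrac12\log\left|\dfrac{\gamma_{ab}-6VL_e}{\gamma_{ab}+6VL_e}\right|,
 & e\text{ spacelike}.
 \end{cases}
\end{equation}
The first is the exterior rotation angle and the second is a signed boost
parameter. Call an edge \emph{mixed} if one of its faces is spacelike and the
other timelike. Such an edge is spacelike. Define
\begin{equation}\label{eq:counts}
\begin{aligned}
 \sigma&=\#\{\text{spacelike faces}\},\\
 \nu&=\#\{\text{spacelike edges that are not mixed and have }\gamma_{ab}<0\},\\
 \phi&=\frac\pi4(\sigma-1)
 +\frac\pi2\Big(\nu+\sum_{e\text{ mixed}}\varepsilon_e\Big).
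\end{aligned}
\end{equation}
We write $\sixj$ for the $6j$ symbol (Definition~\ref{def:symbol}).

\begin{maintheorem}[Theorem~\ref{thm:main}]
Let the lengths tend to infinity at a common rate $\lambda$, with
$(L_e/\lambda)$ in a compact set of admissible lengths on which
$\det\Gamma\neq0$. If $\det\Gamma<0$, then
\[
 |\sixj|=\frac1{\sqrt{12\pi V}}
 \Big|\cos\Big(\sum_eL_e\theta_e+\phi\Big)\Big|+O(\lambda^{-5/2}).
\]
If $\det\Gamma>0$, then $\sixj=O(\lambda^{-k})$ for every $k$.
\end{maintheorem}

The amplitude has order $\lambda^{-3/2}$. The absolute value appears because
each of the four intertwiners is normalized only up to a phase. The table lists
$\phi$ in the main causal sectors.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}ll@{}}
\hline
\textbf{Causal sector}&$\phi$ \textbf{modulo} $\pi$\\ \hline
All edges timelike&$-\pi/4$\\
All faces spacelike, two future and two past&$-\pi/4$\\
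All faces spacelike, split three to one&$+\pi/4$\\
An even number of spacelike faces&$\pm\pi/4$\\
An odd number of spacelike faces&$0$ or $\pi/2$\\ \hline
\end{tabular}
\end{center}

\medskip
{\it 2. Method and scope.}

We write the symbol as an integral over configurations of points in the
Riemann sphere, with a real point for each spacelike edge and a conjugate pair
for each timelike edge. For six principal series, an integral over six real
points appears in the work of Venkatesh and Wang \cite{VW}. The dominant
critical points are solutions of four closure relations in the Lie algebra.
These reconstruct a tetrahedron and its mirror image, as in the symplectic
treatments of the compact case \cite{Roberts,Aquilanti,CM}.

Two further steps are needed. First, the integrand is singular and need not
decay at the boundary of the configuration space. The corresponding problem for
four-dimensional amplitudes is listed as open in \cite{KKS}. We show that the
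boundary contributes nothing, by examining the divisors of the real moduli
space of stable curves. Second, we compute the Hessian from the Gram matrix of
the face normals. We find the branch of its square root by changing the
polarization one half-edge at a time.

The theorem concerns $\mathrm{SO}(1,2)$ itself, and not its covering groups. It
does not cover flat tetrahedra or null faces.

\medskip
Section~\ref{sec:conv} fixes conventions and defines the symbol.
Section~\ref{sec:faces} treats a single face. Section~\ref{sec:integral}
derives the configuration integral and localizes it.
Section~\ref{sec:hessian} computes the Hessian and the Maslov phase, and
Section~\ref{sec:main} proves the theorem. Section~\ref{sec:outlook} lists
remaining questions. The appendix checks the constants on an example.

\section{Tetrahedra, Representations, and the \texorpdfstring{$6j$}{6j} Symbol}
\label{sec:conv}

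\subsection{Minkowski space as a space of vector fields}

The group $G$ acts on $\C\mathrm P^1$ by M\"obius maps. Its Lie algebra $\g$
consists of the real vector fields $\xi(u)=r_0+r_1u+r_2u^2$. We set
\[
 [\xi,\eta]=\xi\eta'-\eta\xi',\qquad
 \ip\xi\xi=r_1^2-4r_0r_2,\qquad
 \det(\xi,\eta,\zeta)=\ip{[\xi,\eta]}\zeta,
\]
and extend these operations complex linearly. Then $\g$ is Minkowski space, $G$
acts on it as $\mathrm{SO}(1,2)$, and the bracket is the Lorentzian cross
product. The Gram determinant of three vectors is $-\det(\xi,\eta,\zeta)^2$,
we have $\det(1,u,u^2)=-2$, and
\begin{equation}\label{eq:cross}
 \ip{[\xi,\eta]}{[\xi,\eta]}=\ip\xi\eta^2-\ip\xi\xi\ip\eta\eta,\qquad
 [[\xi,\eta],[\xi,\zeta]]=-\det(\xi,\eta,\zeta)\,\xi .
\end{equation}
The Haar measure $dg$ equals $dr_0\,dr_1\,dr_2$ at the identity.

For $w,p\in\C$ and $\ell\neq0$, let
$X(w,p,\ell)=-\frac12p(u-w)^2-\ell(u-w)\in\g_\C$. It satisfies
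\begin{equation}\label{eq:moment}
 \ip{X(w,p,\ell)}{\xi}=p\,\xi(w)-\ell\,\xi'(w),\qquad \ip XX=\ell^2 .
\end{equation}
Its zeros are $w$ and $w^*=w-2\ell/p$, where its derivative is $-\ell$ and
$+\ell$ respectively. Every $X$ with $\ip XX=\ell^2$ and finite zeros has this
form. If $\ell$ is imaginary, then $X\in i\g$ exactly when $w$ is real and $p$
is imaginary. If $\ell$ is real, then $X\in i\g$ exactly when $w^*=\bar w$. In
local calculations we use $G$ to make all points involved finite.

\subsection{Edge vectors and face normals}

Faces are indexed by $a\in\{1,2,3,4\}$, and $ab$ denotes the edge common to the
faces $a$ and $b$. An \emph{edge system} is a family of vectors $Y_{ab}\in\g$
with the prescribed squared lengths such that
\begin{equation}\label{eq:edgesystem}
 Y_{ba}=-Y_{ab},\qquad \sum_{b\neq a}Y_{ab}=0\quad\text{for every }a .
\end{equation}

\begin{lemma}\label{lem:tetra}
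Let the lengths be admissible. If $\det\Gamma>0$, there is no edge system. If
$\det\Gamma<0$, the edge systems form exactly two $G$-orbits, exchanged by
$Y\mapsto-Y$. In that case the vectors $N_a=-[Y_{ab},Y_{ac}]$, with
$(a,b,c,d)$ an even permutation, satisfy
\begin{equation}\label{eq:normals}
 [N_a,N_b]=v\,Y_{ab},\qquad v=\pm6V .
\end{equation}
The sign of $v$ distinguishes the two orbits. For $v=6V$ the $N_a$ are the
normals of the introduction.
\end{lemma}

\begin{proof}
The relations \eqref{eq:edgesystem} say that $Y_{ab}=P_d-P_c$, for
$(a,b,c,d)$ even, with points $P_a$ that are unique up to translation. Hence
$\Gamma$ is the Gram matrix of three vectors of $\g$, and $\det\Gamma\le0$.
Conversely, let $\det\Gamma<0$. By admissibility $\Gamma$ is not negative
definite, so it has signature $(-,+,+)$. It is then the Gram matrix of a basis,
which is unique up to $\mathrm O(1,2)=G\times\{\pm1\}$.

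Formula \eqref{eq:cross} gives \eqref{eq:normals} with
$v=\det(Y_{ab},Y_{ac},P_a-P_c)$. This is six times the oriented volume, and it
is unchanged by even permutations. It also equals $\ip{N_a}{P_c-P_a}$.
\end{proof}

The face $a$ is spacelike exactly when $\gamma_{aa}<0$.

\subsection{Representations and the symbol}

Both series are realized on functions of one variable, with
$(g^{-1}f)(u)=J(g,u)f(gu)$ and inner product $(f,f')=\int f\bar f'\,d\mu$.
Each has a parameter $\ell$ with $|\ell|=L$.

For $\mathcal P(t,\varepsilon)$ we allow either sign of $t$, since
$\mathcal P(-t,\varepsilon)\cong\mathcal P(t,\varepsilon)$. The variable is
real, and
\[
 \ell=it,\qquad J(g,x)=|g'(x)|^{\frac12-\ell}\,(\sgn g'(x))^\varepsilon,
 \qquad d\mu=dx .
\]
For $\mathcal D(n)$ the functions are holomorphic on $\C\setminus\R$, and
\[
 \ell=\tfrac12-n,\qquad J(g,z)=g'(z)^n,\qquad
 d\mu=\frac{2L}{\pi}\,|z-\bar z|^{2L-1}\,d^2z ,
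\]
where $d^2z$ is Lebesgue measure. The reproducing kernel is
$k(z,w)=((z-\bar w)/i)^{-2n}$ if $z$ and $w$ lie in the same half-plane, and
zero otherwise.

A \emph{test vector} is a smooth vector of a principal series, or a finite
combination of the functions $k(\cdot,w)$. Put $f_0(x)=(1+x^2)^{-1/2}$ and let
$\Xi(g)=(gf_0,f_0)$, computed in $\mathcal P(0,0)$. This is a multiple of the
Harish-Chandra function, and $\Xi^3$ is integrable on $G$. Test vectors satisfy
\begin{equation}\label{eq:majorant}
 \int|gf|\,|f'|\,d\mu\le C_{f,f'}\,\Xi(g).
\end{equation}
For the principal series this holds because $|f|\le Cf_0$. For the discrete
series, $|f(z)||z-\bar z|^n$ is bounded on each half-plane by a multiple of the
radial square-integrable function $\cosh^{-2}(\frac12\dist(z,\pm i))$. Matrix
coefficients of such functions are bounded by multiples of $\Xi$ \cite{CHH}.

On the edge $ab$ we put two copies $\pi_{ab}$ and $\pi_{ba}$ of its
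representation, with parameters
\begin{equation}\label{eq:labels}
 \ell_{ab}=\ell_{ba}=-L\quad\text{(timelike)},\qquad
 \ell_{ab}=-\ell_{ba}=iL\quad\text{(spacelike, }a<b).
\end{equation}
They are in unitary duality through the invariant pairing
$B(f,f')=\int f(u)f'(\bar u)\,d\mu$. On each face, an invariant trilinear form
$\Lambda$ is normalized, up to a phase, by
\begin{equation}\label{eq:ichino}
 \int_G\prod_{e=1}^3(gf_e,f'_e)\,dg=\Lambda(f)\,\overline{\Lambda(f')} .
\end{equation}
This is the standard normalization \cite{Ichino}, and it relies on
multiplicity one \cite{Prasad,Loke}. For large admissible labels,
Proposition~\ref{prop:kernel} below proves that $\Lambda$ exists and is
nonzero. We define the symbol in the manner of Venkatesh and Wang \cite{VW}.

\begin{definition}[The $6j$ symbol]\label{def:symbol}
With $g_4=1$, the number $\sixj$ is defined by
\begin{equation}\label{eq:symbol}
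 \int_{G^3}\prod_{a<b}B(g_af_{ab},g_bf_{ba})\,dg_1\,dg_2\,dg_3
 =4\pi^2\,\sixj\prod_{a=1}^4\Lambda_a\big((f_{ab})_{b\ne a}\big)
\end{equation}
for all test vectors $f_{ab}\in\pi_{ab}$.
\end{definition}

Convergence and proportionality are shown in Proposition~\ref{prop:integral}.
The factor $4\pi^2$ amounts to using the Haar measure $dg/4\pi^2$ in both
\eqref{eq:ichino} and \eqref{eq:symbol}. In orthonormal coordinates on $\g$
this measure has density $1/8\pi^2$, as does the probability measure of
$\mathrm{SO}(3)$. For that group the same definition gives the classical $6j$
symbol, up to a phase.

\section{Triangles and Invariant Kernels}
\label{sec:faces}

In this section we fix one admissible face, with parameters
$\ell_1,\ell_2,\ell_3$. The imaginary parameters may have either sign. Put
\[
 \Sigma=\ell_1+\ell_2+\ell_3,\qquad c_e=\Sigma-2\ell_e .
\]
By Heron's formula, $\Sigma c_1c_2c_3$ is four times the Gram determinant of
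the face. Thus $\Sigma$ and the $c_e$ are nonzero. For distinct points $u_e$
write $u_{ef}=u_e-u_f$ and
\[
 W=u_{12}u_{23}u_{31},\qquad R_1=\frac{u_{12}u_{31}}{u_{23}}
 \ \text{ (and cyclically)},\qquad
 S=\sum_e\ell_e\log R_e=\sum_{\rm cyc}c_3\log u_{12}.
\]
The function $S$ is defined locally, up to a constant. A M\"obius map $g$
multiplies $R_e$ by $g'(u_e)$. Therefore
$\sum_e\xi(u_e)\partial_eS=\sum_e\ell_e\xi'(u_e)$ for all $\xi$. By
\eqref{eq:moment}, this is the closure relation
\begin{equation}\label{eq:closure}
 X_1+X_2+X_3=0,\qquad X_e:=X(u_e,\partial_eS,\ell_e).
\end{equation}
The evaluation map $\xi\mapsto(\xi(u_e))_e$ has determinant $\pm W$, so
\eqref{eq:closure} determines $dS$.

Conversely, suppose $X_1+X_2+X_3=0$ and $\ip{X_e}{X_e}=\ell_e^2$. The six zeros
of the $X_e$ are distinct, because the vector fields vanishing at one point
form a degenerate plane. If $u_e$ is the zero with $X_e'(u_e)=-\ell_e$, then
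the $X_e$ are given by \eqref{eq:closure}.

\subsection{The modulus of the kernel}

Let $\mathcal U$ be the set of triples of distinct points, with $u_e$ in
$\R\mathrm P^1$ for spacelike $e$ and in $\C\setminus\R$ for timelike $e$,
subject to the following rule. If exactly two edges are timelike, their points
lie in opposite half-planes. If all three are timelike, admissibility says that
one length exceeds the sum of the other two, and we require the point of that
edge to lie in the half-plane opposite to the other two points.

Define a $G$-invariant function on $\mathcal U$ by
\begin{equation}\label{eq:F}
 F=\sum_{e\ \tl}L_e\log\frac{|u_e-\bar u_e|}{|R_e|}
 -\sum_{e\ \spc}t_e\arg R_e .
\end{equation}
If all edges are spacelike we set $F=0$. Otherwise, for spacelike $e$, the
number $1/R_e=\pm(1/u_{fe}-1/u_{ge})$ is never real on $\mathcal U$, and we
take $\arg R_e$ modulo $\pi$ in $(0,\pi)$. The function $F$ is linear in the
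parameters. Locally it equals
$\re S-\sum_{\tl}\ell_e\log|u_e-\bar u_e|$ up to a constant.

\begin{lemma}\label{lem:max}
The function $F$ attains its maximum on exactly one $G$-orbit. This orbit
consists of the triples that come from real triangles, that is, those with all
$X_e\in i\g$. Outside any neighborhood of this point of $\mathcal U/G$ we have
$F\le\max F-\delta$ for some $\delta>0$, locally uniformly in the parameters.
\end{lemma}

\begin{proof}
If all edges are spacelike, $\mathcal U$ is one orbit and the claim is clear.
Otherwise the second sum in \eqref{eq:F} is bounded. We check that the first
tends to $-\infty$ at infinity in $\mathcal U/G$.

With one timelike edge, put the real points at $0$ and $\infty$. The sum is
$L\log|2\sin\arg z|$. With two, put the real point at $\infty$. The two ratios
$|z_e-\bar z_e|/|z_1-z_2|$ are at most $2$, and their product is
$\cosh^{-2}(\frac12\dist(z_1,\bar z_2))$. With three, and $L_3>L_1+L_2$, use
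the disc model with the third point at $\infty$. The sum is
\[
 (L_3-L_1-L_2)\log|w_1-w_2|+L_1\log(1-|w_1|^2)+L_2\log(1-|w_2|^2).
\]
In each case the divergence is locally uniform in the parameters. In particular
a maximum exists.

Put $p_e=\partial_eS$. The derivative of $F$ in a real variable is $\re p_e$.
In a complex variable it is $\frac12p_e-\ell_e/(u_e-\bar u_e)$. By the
discussion after \eqref{eq:moment}, $dF=0$ exactly when all $X_e\in i\g$. By
Witt's theorem, the real triangles with the given nondegenerate Gram matrix
form one $\mathrm O(1,2)$-orbit. It is one $G$-orbit, since the reflection in
the plane of a triangle fixes that triangle.
\end{proof}

\subsection{Normalization}

\begin{prop}\label{prop:kernel}
Let $(L_e/\lambda)$ lie in a compact admissible set, and let $\lambda$ be
large. There are a nonzero form $\Lambda$ satisfying \eqref{eq:ichino} and a
function $K$ such that, for test vectors and distinct points,
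\begin{equation}\label{eq:average}
 \int_G\prod_e(gf_e)(u_e)\,dg=\Lambda(f)K(u),\qquad
 K(gu)\prod_eJ(g,u_e)=K(u).
\end{equation}
The function $K$ vanishes outside $\mathcal U$. On $\mathcal U$ it is locally a
constant multiple of $W^{-1/2}e^S$, and
\begin{equation}\label{eq:modulus}
 |K|\prod_{e\ \tl}|u_e-\bar u_e|^{L_e}
 =\big(1+O(\lambda^{-1})\big)\,|W|^{-1/2}\,e^{F-\max F}
 \prod_{e\ \tl}\Big(\frac\pi{L_e}\Big)^{1/4}.
\end{equation}
The first factor on the right does not depend on $u$.
\end{prop}

\begin{proof}
Consider smooth functions of triples with distinct real points, which are
holomorphic in the complex variables and invariant as in \eqref{eq:average}.
Where $W\neq0$, infinitesimal invariance forces such a function to be locally a
multiple of
\[
 W^{-1/2}e^S=\prod_{\rm cyc}u_{12}^{\,c_3-1/2}.
\]
Suppose $u_1$ and $u_2$ lie in the same half-plane. Holomorphy at $u_1=u_2$
then forces the function to vanish unless $\re c_3\ge\frac12$. This inequality
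requires three timelike edges with $L_3>L_1+L_2$. So the function vanishes
outside $\mathcal U$. Since $\mathcal U/G$ is connected, the space of such
functions has dimension at most one.

Take $f_e=k(\cdot,w_e)$ for timelike $e$. Disintegrate $dg$ along the map
$g\mapsto(gu_e)_{e\ \spc}$. The integral in \eqref{eq:average} becomes
$\int\mathcal K(u,w)\prod_{\spc}f_e(w_e)\,dw_e$, where
\[
 \mathcal K(u,w)=\int_{\{g:\ gu_e=w_e,\ e\ \spc\}}
 \prod_eJ(g,u_e)\prod_{e\ \tl}k(gu_e,w_e)\,
 \frac{dg}{\prod_{\spc}dw_e}.
\]
By \eqref{eq:majorant} and the integrability of $\Xi^3$, these integrals
converge absolutely almost everywhere. They converge everywhere, because the
majorants change by bounded factors when the complex points move in compact
sets, and $G$ is transitive on the configurations of real points. For the same
reasons $\mathcal K$ is continuous, and $\mathcal K(\cdot,w)$ lies in the space
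just considered. The left side of \eqref{eq:ichino} is Hermitian, so
$\mathcal K$ is Hermitian. If $\mathcal K(u,u)>0$ for some $u$, it follows that
$\mathcal K(u,w)=K(u)\overline{K(w)}$ for an invariant function $K$. This gives
\eqref{eq:average} and \eqref{eq:ichino}.

We now evaluate $\mathcal K(u,u)$ at a maximum $u$ of $F$. The integral is over
the stabilizer $H$ of the real points. Divide each timelike factor by
$k(u_e,u_e)=|u_e-\bar u_e|^{-2n_e}$. It becomes a diagonal matrix coefficient
of a unit vector. This coefficient is zero if $g$ exchanges the half-planes,
and otherwise has modulus $\cosh^{-2n_e}(\frac12\dist(gu_e,u_e))$. The product
of these moduli equals $1$ only at $g=1$ and decays at infinity. Hence the
complement of a neighborhood of $1$ contributes an exponentially small amount.

Write $g=\exp\xi$ with $\xi\in\mathfrak h=\operatorname{Lie}H$. The part of the
logarithm of the integrand that is linear in the $\ell_e$ is
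\[
 \sum_e\ip{X_e}\xi-q(\xi,\xi)+O(\lambda|\xi|^3),\qquad
 q(\xi,\eta)=\sum_{e\ \tl}
 \frac{L_e\,\xi(u_e)\overline{\eta(u_e)}}{|u_e-\bar u_e|^2}.
\]
Here the quadratic term is real, since $\xi\mapsto-\xi$ conjugates each matrix
coefficient. It can therefore be read off from the modulus. The linear term
vanishes by \eqref{eq:closure}.

For timelike $e$ we have
\[
 \ip{X_e}{[\xi,\eta]}=-2\ell_e\,
 \frac{\xi(u_e)\eta(\bar u_e)-\xi(\bar u_e)\eta(u_e)}{(u_e-\bar u_e)^2}.
\]
So $\im q(\xi,\eta)$ is a multiple of $\sum_{\tl}\ip{X_e}{[\xi,\eta]}$, which
equals $-\sum_{\spc}\ip{X_e}{[\xi,\eta]}$. For $\xi,\eta\in\mathfrak h$ this is
zero, because $[\xi,\eta]$ vanishes to second order at the real points. Thus
the Hermitian form $q$ is real on $\mathfrak h$, and its determinant can be
computed over $\C$. With respect to the measure on $H$ it is
$|W|^2\prod_{\tl}L_e|u_e-\bar u_e|^{-2}$. Stationary phase
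\cite[Theorem~7.7.5]{Hormander} gives
\[
 \mathcal K(u,u)\prod_{e\ \tl}|u_e-\bar u_e|^{2n_e}
 =\frac{1+O(\lambda^{-1})}{|W|}
 \prod_{e\ \tl}|u_e-\bar u_e|\sqrt{\frac\pi{L_e}} .
\]
This is positive, and it is \eqref{eq:modulus} at the maximum. The two sides of
\eqref{eq:modulus} are proportional on $\mathcal U$, so it holds everywhere.
\end{proof}

\section{The Configuration Integral and Its Boundary}
\label{sec:integral}

We return to the tetrahedron. From now on $u_{ab}$ denotes the point attached
to the edge $ab$ in the face $a$. The objects of Section~\ref{sec:faces} carry
a face index, and the edges of the face $a$ are ordered as $ab,ac,ad$ with
$(a,b,c,d)$ even.

Let $m$ be the number of timelike edges. Let $\mathcal X$ be the space of
families $(u_{ab})$ with $u_{ba}=\overline{u_{ab}}$ and
$(u_{ab})_b\in\mathcal U_a$ for every $a$, taken modulo $G$. The action is free
and proper, so $\mathcal X$ is a manifold of dimension $3+m$. Set
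\begin{equation}\label{eq:Phi}
 \Phi=\sum_aS_a-2\sum_{ab\ \tl}\ell_{ab}\log(u_{ab}-u_{ba}),\qquad
 \omega=\prod_a|W_a|^{-1/2}\prod_{\spc}dx\prod_{\tl}\frac{d^2z}{|z-\bar z|}
 \Big/dg .
\end{equation}
Locally $\re\Phi=\sum_aF_a$ up to a constant. The density $\omega$ does not
depend on the lengths.

\subsection{Boundary divisors}

A generic point of $\mathcal X$ gives $6+m$ distinct marked points on the
sphere. We use the moduli space $\overline M_{0,6+m}$ of stable curves
\cite{Knudsen}. It is smooth and compact, and its boundary has normal
crossings. The boundary divisors correspond to partitions of the marked points
into two sets of at least two points. Near such a divisor, the points of either
set form a cluster of size $|s|$, where $s=0$ is a local equation of the
divisor. Locally, every cross-ratio is a monomial in these equations times a
unit. If two divisors meet, their partitions do not cross: some part of one is
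disjoint from some part of the other.

Let $\mathcal M$ be the real locus for the real structure that exchanges the
two points of each timelike edge. It is a compact manifold. It contains, as an
open set, the part of $\mathcal X$ where all marked points are distinct, and
this part has full measure. At a point of $\mathcal M$, no partition crosses
its conjugate. So each partition is of one of two kinds. Either it is
\emph{real}, meaning that it is induced by a partition $E\sqcup E^c$ of the six
edges, or one of its parts is disjoint from its own conjugate.

For a real partition, call a face \emph{split} if it has edges in both $E$ and
$E^c$. The edge that is alone on its side is the \emph{odd edge} of that face.

\begin{lemma}\label{lem:exponent}
Along a real divisor, $\omega$ behaves as $|s|^{\kappa-1}ds$, where
\[
 \kappa=\tfrac12\#\{\text{split faces}\}-1 .
\]
We have $\kappa>0$ unless $E$ or $E^c$ is a single edge, which is then
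timelike. In particular $\omega$ is integrable when $m=0$.
\end{lemma}

\begin{proof}
Suppose $E$ has $r$ edges, of which $r'$ are timelike, and that $p$ pairs of
them lie in a common face. The cluster has $r+r'$ real coordinates, one of
which is its position. Lebesgue measure therefore contributes
$|s|^{r+r'-2}ds$. The other factors of $\omega$ contribute $|s|^{-r'-p/2}$.
Hence $\kappa=\frac12(2r-p)-1$. A face with $j$ edges in $E$ contributes
$j-\binom j2$ to $2r-p$. This is $1$ for a split face and $0$ otherwise. If
$2\le r\le4$, at least three faces are split.
\end{proof}

\begin{prop}\label{prop:integral}
The integral \eqref{eq:symbol} converges absolutely, and
\begin{equation}\label{eq:config}
 4\pi^2\,\sixj=\int_{\mathcal X}\prod_aK_a\;\prod_ed\mu\,\big/\,dg .
\end{equation}
This integral also converges absolutely. Its integrand has modulus
\begin{equation}\label{eq:size}
 C\exp\Big(\sum_a(F_a-\max F_a)\Big)\,\omega,\qquad
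 C=\big(1+O(\lambda^{-1})\big)\prod_{e\ \tl}2\sqrt{L_e/\pi}.
\end{equation}
\end{prop}

\begin{proof}
Write each pairing $B$ as an integral. Split the integral over configurations
into an integral over $G$ and an integral over the quotient. The integral over
$G$ restores the variable $g_4$. Applying \eqref{eq:average} on each face gives
\eqref{eq:symbol} with the value \eqref{eq:config}.

By \eqref{eq:majorant}, the use of Fubini's theorem is justified if
$\int_{G^3}\prod_{a<b}\Xi(g_a^{-1}g_b)$ is finite. Apply the same computation
to the positive vector $f_0$ of $\mathcal P(0,0)$ on every edge. By Tonelli's
theorem, this integral is a finite multiple of $\int\omega$ for $m=0$. That is
finite by Lemma~\ref{lem:exponent}. Finally, \eqref{eq:size} follows from
\eqref{eq:modulus} and the formula for $d\mu$.
\end{proof}

\subsection{Localization}

Call a point of $\mathcal X$ \emph{geometric} if every $F_a$ is maximal there
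and $d\Phi=0$.

\begin{lemma}\label{lem:critical}
The geometric points correspond bijectively to the $G$-orbits of edge systems,
through $X_{ab}=iY_{ab}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:max}, maximality says that each face gives a real triangle
$(Y_{ab})_b$. Put $p_{ab}=\partial S_a/\partial u_{ab}$. On a spacelike edge,
the equation $d\Phi=0$ reads $p_{ab}+p_{ba}=0$. On a timelike edge it reads
$p_{ab}=-p_{ba}=2\ell_{ab}/(u_{ab}-u_{ba})$. In view of \eqref{eq:labels}, each
of these is equivalent to $X_{ba}=-X_{ab}$. Conversely, an edge system
determines the points $u_{ab}$ as the zeros of $X_{ab}$ with derivative
$-\ell_{ab}$.
\end{proof}

\begin{prop}\label{prop:local}
Fix admissible lengths $\hat L$. Let $\chi$ be a smooth compactly supported
function on $\mathcal X$ that equals $1$ near the geometric points for
$\hat L$. For $L/\lambda$ near $\hat L$, inserting $1-\chi$ in
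\eqref{eq:config} gives $O(\lambda^{-k})$ for every $k$.
\end{prop}

\begin{proof}
Since $\mathcal M$ is compact, we may use a partition of unity and work near
one point $y\in\mathcal M$ in the closure of $\mathcal X$. The constant $C$
grows only polynomially.

\emph{Case 1: some $F_a$ stays below its maximum near $y$.}
Fix one set of large labels $\ell^0$ with rescaled lengths near $\hat L$. Write
$F=\sum_aF_a$ and use linearity: $F_\ell=F_{\ell-\ell^0}+F_{\ell^0}$. The
density $e^{F_{\ell^0}}\omega$ is integrable by
Proposition~\ref{prop:integral}. Near $y$, Lemma~\ref{lem:max} gives
\[
 F_{\ell-\ell^0}\le\sum_a\max F_{a,\ell}-\delta\lambda+O(1).
\]
So the contribution is exponentially small.

This case applies whenever a partition at $y$ divides the marked points of one
face into two sets of at least two points. Indeed, the marked points of a face
are distinct at the maximum of $F_a$. In particular it covers every real
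partition with a timelike odd edge. It also covers every non-real partition
whose cluster involves two edges of one face.

Among any three edges, two lie in a common face. So the only remaining non-real
partitions are collisions of two points on opposite edges. Call such a
collision \emph{harmless}, whether the points are real or not. Harmless
collisions are allowed in $\mathcal X$, and $\Phi$ and $\omega$ are smooth
across them.

Outside Case 1, a real partition has $|E|\in\{2,3\}$ for a suitable choice of
the side $E$. If it is not harmless, then $E$ can be taken to be two edges of a
face, the three edges of a face, or a path of three edges. Let $s_1,s_2,\dots$
be the local equations of these divisors at $y$. On each orthant, the integrand
is either zero or a constant times
\[
 e^{\Phi}\,b\,\prod_j|s_j|^{\kappa_j-1},\qquad
 \Phi=\sum_jC_j\log|s_j|+\Phi_0 .
\]
Here $\kappa_j>0$ by Lemma~\ref{lem:exponent}. The functions $b$ and $\Phi_0$
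are smooth up to the boundary. The function $b$ does not depend on the lengths,
while $C_j$ and $\Phi_0$ are linear in them.

\emph{Case 2: some $E$ consists of two or three edges of a face $a$.}
These edges are odd edges of their other faces, so they are spacelike. The
coefficient $C_j$ is then one of the numbers $c_e$ or $\Sigma$ of the face $a$.
By admissibility its size is of order $\lambda$. For $D=s_j\partial_{s_j}$ we
get $D\Phi=C_j+O(\lambda s_j)$, so $|D\Phi|\ge c\lambda$ near $y$. Integrate by
parts repeatedly, using $e^\Phi=(D\Phi)^{-1}De^\Phi$. The form of the amplitude
is preserved, and there are no boundary terms because $\kappa_j>0$. Each step
gains a factor $\lambda^{-1}$, while the exponential in \eqref{eq:size} is at
most $1$.

\emph{Case 3: Cases 1 and 2 do not apply, and some $E$ is a path $e,f,g$.}
The end edges $e$ and $g$ are odd, hence spacelike. Any other path partition
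would cross this one, so all other divisors at $y$ are harmless. Write the
points of $E$ as $sw_e,sw_f,sw_g$, with the other points bounded away from $0$.
Normalize $w_f=\pm i$ if $f$ is timelike, and $(w_f,w_g)=(0,1)$ otherwise. Then
$w_e$ is a local coordinate, with $w_e\ne w_f$. The only edge of $E$ that
shares a face with $e$ is $f$. Hence
\[
 \partial\Phi/\partial w_e=\frac{c}{w_e-w_f}+O(\lambda s),
\]
where $c\ne0$ is the exponent of the pair $e,f$ in their common face, and $w_f$
is the point used by that face. We integrate by parts with
$D=\partial/\partial w_e$.

\emph{Case 4: all divisors at $y$ are harmless.}
Then $y\in\mathcal X$, and $\mathcal M$ agrees with $\mathcal X$ near $y$. If
$y$ is geometric, $1-\chi$ vanishes near it. If not, either Case 1 applies, or
$d\Phi\neq0$ and we integrate by parts.
\end{proof}

\section{The Hessian and the Maslov Phase}
\label{sec:hessian}

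Fix an edge system with $v\neq0$. Put $X_{ab}=iY_{ab}$ and $\Delta=-iv$, so
that
\[
 N_a=[X_{ab},X_{ac}],\qquad [N_a,N_b]=\Delta X_{ab}.
\]
A \emph{polarization} is a choice of $\ell_{ab}=\pm iL_{ab}$ at each end of
each spacelike edge. On timelike edges we keep $\ell_{ab}=-L_{ab}$. Let
$u_{ab}$ be the zero of $X_{ab}$ with derivative $-\ell_{ab}$.

An edge with $\ell_{ba}=-\ell_{ab}$ carries one variable $u_{ab}=u_{ba}$. An
edge with $\ell_{ba}=\ell_{ab}$ carries two variables, and adds the term
$-2\ell_{ab}\log(u_{ab}-u_{ba})$ to $\sum_aS_a$. This defines a phase $\Phi$
for every polarization. As in Lemma~\ref{lem:critical}, the point $(u_{ab})$ is
critical for it. The polarization \eqref{eq:labels} gives the phase
\eqref{eq:Phi}. The \emph{symmetric} polarization has $\ell_{ab}=+iL_{ab}$ at
all ends of spacelike edges, and it has twelve variables.

Let $Q$ be minus the Hessian of $\Phi$. By invariance it descends to the
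quotient by $\g_\C$. We write $\det'Q$ for its determinant there, with respect
to $\prod du/(dr_0\,dr_1\,dr_2)$. The real tangent space consists of real
variations on spacelike edges and conjugate pairs of variations on timelike
edges. On it $\re Q\ge0$, by Lemma~\ref{lem:max}.

\subsection{The determinant}

\begin{lemma}\label{lem:faceform}
In the notation of Section~\ref{sec:faces}, put $N=[X_1,X_2]$ and
$\gamma=\ip NN$. Then
\begin{equation}\label{eq:Nvalue}
 N(u_e)=\tfrac12\ell_ec_eR_e,\qquad \gamma=-\tfrac14\Sigma c_1c_2c_3 .
\end{equation}
Hold the points $u_e^*$ fixed, and use the variables $\tau_e$ given by
$\delta u_e=N(u_e)\tau_e$. Then minus the Hessian of
$S-2\sum_e\ell_e\log(u_e-u_e^*)$ is
\begin{equation}\label{eq:faceform}
 -\frac\gamma2\sum_e\ell_e\tau_e^2
 +\frac\gamma\Sigma\Big(\sum_e\ell_e\tau_e\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $N(u_1)=\ell_1X_2(u_1)$. Inserting
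$p_2=-c_3/u_{12}+c_1/u_{23}$ gives $X_2(u_1)=\frac12c_1R_1$. The value of
$\gamma$ follows from \eqref{eq:cross} and Heron's formula. In the variables
$\delta u_e$, the $(1,2)$ entry of the form is $-c_3/u_{12}^2$. Since
$c_2+c_3=2\ell_1$, the $(1,1)$ entry is
\[
 \frac{c_3}{u_{12}^2}+\frac{c_2}{u_{13}^2}
 -\frac1{2\ell_1}\Big(\frac{c_3}{u_{12}}+\frac{c_2}{u_{13}}\Big)^2
 =\frac{c_2c_3}{2\ell_1R_1^2}.
\]
Multiplying by $N(u_1)N(u_2)$ and by $N(u_1)^2$ respectively gives
\eqref{eq:faceform}.
\end{proof}

In the symmetric polarization, define for each edge $e=ab$
\[
 Z_e=\gamma_{ab}+\Delta\ell_e,\qquad Z_e^*=\gamma_{ab}-\Delta\ell_e .
\]
By \eqref{eq:cross}, $Z_eZ_e^*=\gamma_{aa}\gamma_{bb}\neq0$.

\begin{lemma}\label{lem:edge}
In the symmetric polarization,
\begin{equation}\label{eq:edge}
 \frac{N_a(u_{ab})N_b(u_{ba})}{(u_{ab}-u_{ba})^2}=-\frac{Z_e}4,\qquad
 \frac{N_a(u_{ba})N_b(u_{ab})}{(u_{ab}-u_{ba})^2}=-\frac{Z_e^*}4 .
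\end{equation}
\end{lemma}

\begin{proof}
The left sides $A$ and $A^*$ are invariant under complex M\"obius maps. Send
$(u_{ab},u_{ba})$ to $(0,\infty)$. Then $X_{ab}=-\ell_eu$. The normals are
orthogonal to it, so $N_a=p_a+q_au^2$ and $N_b=p_b+q_bu^2$. We find $A=p_aq_b$
and $A^*=q_ap_b$. Now $\gamma_{ab}=-2(A+A^*)$, and
$[N_a,N_b]=2(A-A^*)u$ equals $-\Delta\ell_eu$.
\end{proof}

\begin{prop}\label{prop:det}
In the symmetric polarization,
\begin{equation}\label{eq:det}
 \det{}'Q=\frac{4\Delta}{\prod_aW_a}
 \prod_{a<b}\frac{2\ell_{ab}}{(u_{ab}-u_{ba})^2}.
\end{equation}
\end{prop}

\begin{proof}
Put $\delta u_{ab}=N_a(u_{ab})\tau_{ab}$. By Lemmas~\ref{lem:faceform}
and~\ref{lem:edge},
\[
 Q=Q_0+\sum_a\frac{\beta_a^2}{D_a},\qquad
 \beta_a=\sum_b\ell_{ab}\tau_{ab},\qquad D_a=\frac{\Sigma_a}{\gamma_{aa}} .
\]
Here $Q_0$ is block diagonal, and the block of the edge $e=ab$ is
\[
 -\frac{\ell_e}2\begin{pmatrix}\gamma_{aa}&Z_e\\ Z_e&\gamma_{bb}\end{pmatrix},
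 \qquad\text{with determinant }-\tfrac12\Delta\ell_e^3Z_e .
\]

Let $y_a=\beta_a/D_a$. On the tangent vector $\delta u_{ab}=\xi(u_{ab})$ we
have $y_a=\ip\xi{N_a}$. This is clear for $\xi=N_a$. For $\xi=X_2$, in the
notation of one face, both sides vanish, because $\ell_1X_2(u_1)=N(u_1)$ and
$\ell_3X_2(u_3)=-N(u_3)$. The same holds for the other sides of the face, and
these vectors span $\g_\C$. Thus $(y_1,y_2,y_3)$ restricts to an isomorphism on
$\g_\C$. Its squared determinant is $4\det(N_1,N_2,N_3)^2=4\Delta^4$.

Consider the $4\times4$ matrix
$T=\operatorname{diag}(D_a)+\beta Q_0^{-1}\beta^\top$. Inverting the blocks
gives $T_{ab}=-1/\Delta$ for all $a\neq b$. If $Q\tau=0$, then $Ty(\tau)=0$.
Since $\g_\C\subset\ker Q$, the matrix $T$ has rank one. Therefore
$T_{44}=-1/\Delta$ as well.

Now take determinants in the identity
$Q-\sum_{a\le3}D_ay_a^2=Q_0+\beta_4^2/D_4$. The left side is block diagonal for
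the splitting $\g_\C\oplus\{y_1=y_2=y_3=0\}$. The right side is a rank-one
update of $Q_0$. In the variables $\tau$ we obtain
\[
 -4\Delta^4D_1D_2D_3\,\det{}'_\tau Q=\frac{T_{44}}{D_4}\det Q_0 .
\]
Let $\Pi_c$ be the product of the twelve numbers $c_e$ of the four faces. By
\eqref{eq:Nvalue}, $\prod_aD_a=2^8/\Pi_c$. Hence
$\det'_\tau Q=2^{-16}\Delta\,\Pi_c\prod_e\ell_e^3Z_e$.

To return to the variables $\delta u$, we divide by the square of
$\prod_{a\ne b}N_a(u_{ab})$. By \eqref{eq:Nvalue} and \eqref{eq:edge}, this
product has the two expressions
\begin{equation}\label{eq:twoways}
 2^{-12}\,\Pi_c\prod_e\ell_e^2\prod_aW_a
 =2^{-12}\prod_eZ_e\,(u_{ab}-u_{ba})^2 .
\end{equation}
Dividing once by each of them gives \eqref{eq:det}.
\end{proof}

\subsection{Change of polarization}

For a nondegenerate complex symmetric form $Q$ on a real vector space with
$\re Q\ge0$, let $\alpha(Q)$ be the continuous branch of $\arg\det Q$ that
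vanishes on real positive definite forms. Stationary phase produces the factor
$e^{-i\alpha/2}$. Suppose that a real variable with diagonal entry $M\neq0$ is
eliminated, and let $Q'$ be the Schur complement. Then
\begin{equation}\label{eq:schur}
 \det Q=M\det Q',\qquad \alpha(Q)=\arg M+\alpha(Q'),\qquad
 |\arg M|\le\tfrac\pi2 .
\end{equation}
This follows from Fubini's theorem for the Gaussian integral of
$Q+\epsilon\,\mathrm{Id}$, on letting $\epsilon\to0$.

A \emph{flip} reverses the sign of one imaginary parameter $\ell=\ell_{ab}$. It
replaces $u=u_{ab}$ by $u^*$ and $\Sigma_a$ by $\Sigma_a'=\Sigma_a-2\ell$. Let
$W_a'$ be the new value of $W_a$.

\begin{lemma}\label{lem:flip}
The form $Q$ is nondegenerate modulo $\g_\C$ in every polarization, and
\begin{equation}\label{eq:absdet}
 |\det{}'Q|=\frac{24V}{\prod_a|W_a|}
 \prod_{\text{\rm edges with two variables}}\frac{2L_e}{|u_{ab}-u_{ba}|^2}.
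\end{equation}
Under a flip, $\alpha$ decreases by $\arg M$, where
\begin{equation}\label{eq:M}
 M=-\frac{\ell\,\gamma_{aa}}{2N_a(u)^2}\,\frac{\Sigma_a'}{\Sigma_a}.
\end{equation}
The number $\arg M$ is the same for the edge systems $Y$ and $-Y$.
\end{lemma}

\begin{proof}
Suppose first that the edge carries two variables $x=u_{ab}$ and $y=u_{ba}$.
The part of $\Phi$ that involves $x$ is $h=S_a-2\ell\log(x-y)$. By
\eqref{eq:faceform}, $-\partial_x^2h=M\neq0$ at the critical point. The
critical value of $h$ in $x$ transforms under $\g$ like $S_a$, with
$(x,\ell)$ replaced by $(y,-\ell)$. This transformation law determines its
differential, so the critical value is the flipped $S_a$ up to a constant.
Hence the flipped form is the Schur complement, and \eqref{eq:schur} applies.

As a function of $x$, the derivative $\partial_xh$ is rational. It has simple
poles at $y$ and at the two other points of the face, and it is $O(x^{-2})$ at
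infinity. It vanishes at $x=u$ and has residue $-2\ell$ at $y=u^*$. These data
give
\[
 M=-\frac{2\ell}{(u-u^*)^2}\,\frac{W_a'}{W_a}.
\]
So this flip, and its inverse, preserve the validity of \eqref{eq:absdet}.
That formula holds in the symmetric polarization by
Proposition~\ref{prop:det}, and hence in all polarizations.

If the edge carries one variable, the flip is the inverse of a flip of the
first kind. The number $M'$ of the latter satisfies $MM'>0$ by \eqref{eq:M},
because $\ell$ is imaginary and $N_a$ is real on the real line. Thus
$\arg M'=-\arg M$, and $\alpha$ again decreases by $\arg M$. Finally,
$N_a(u)^2>0$, so $\arg M$ depends only on $\ell$, $\Sigma_a$ and
$\gamma_{aa}$.
\end{proof}

Let $\alpha_+$ and $\alpha_-$ be the values of $\alpha$ for $Y$ and $-Y$ in one
polarization. Write $\ph z=z/|z|$.

\begin{prop}\label{prop:maslov}
In every polarization,
\begin{equation}\label{eq:maslov}
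 e^{i(\alpha_+-\alpha_-)/2}=i^{\sigma}\,\ph(\Delta)\prod_e\ph(Z_e)^{-1}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:flip}, $\alpha_+-\alpha_-$ does not depend on the
polarization, so we use the symmetric one. Let $m'=6-m$ be the number of
spacelike edges. Write $\Sigma_a=-|\Sigma_a|e^{-i\delta_a}$ with
$\delta_a\in[0,\frac\pi2]$. We compute $e^{i\alpha_+}$ and $\alpha_++\alpha_-$.

On spacelike edges $\ell_e^2<0$ and $(u_{ab}-u_{ba})^2>0$. On timelike edges
both signs are reversed. By \eqref{eq:Nvalue},
$\ph\Pi_c=(-1)^\sigma e^{i\sum\delta_a}$. Then \eqref{eq:twoways} gives
\[
 \ph\prod_aW_a=(-1)^\sigma e^{-i\sum\delta_a}\prod_e\ph Z_e .
\]
Passing from $(z,\bar z)$ to $(\re z,\im z)$ multiplies the determinant by $-4$
for each timelike edge. The edge factors in \eqref{eq:det} have phase $i$ on
spacelike edges and $1$ on timelike edges. Since $(-1)^m=(-1)^{m'}$, we get
\begin{equation}\label{eq:alphaplus}
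 e^{i\alpha_+}=(-i)^{m'}(-1)^\sigma\,e^{i\sum\delta_a}\,
 \ph(\Delta)\prod_e\ph(Z_e)^{-1}.
\end{equation}

Next flip all $2m'$ imaginary parameters, one at a time, keeping $Y$ fixed.
Complex conjugation carries the final polarization, with the vectors $X_{ab}$,
to the symmetric polarization with the vectors $\bar X_{ab}=-X_{ab}$. It
conjugates the Hessian. The final value of $\alpha$ is therefore $-\alpha_-$,
and $\alpha_++\alpha_-$ is the sum of the numbers $\arg M$. We add them face by
face. Let $m'_a$ be the number of spacelike edges of the face $a$.

Suppose the face has a timelike edge. Then $\gamma_{aa}>0$, and
$\re\Sigma_a<0$ throughout. The angle $\delta$ decreases from $\delta_a$ to
$-\delta_a$ within $(-\frac\pi2,\frac\pi2)$. By \eqref{eq:M}, a step from
$\delta$ to $\delta'$ has $\arg M=-\frac\pi2+\delta-\delta'$. The total is
$-\frac\pi2m'_a+2\delta_a$.

Suppose all three edges are spacelike. Then $\delta_a=\frac\pi2$, and
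$\Sigma_a'/\Sigma_a$ is real. It is negative in exactly one of the three steps,
because $\im\Sigma_a$ decreases from a positive to a negative value. The total
is $-\frac\pi2\sgn\gamma_{aa}$. This equals $-\frac\pi2m'_a+2\delta_a$ for a
timelike face, and exceeds it by $\pi$ for a spacelike face.

Since $\sum_am'_a=2m'$, we conclude that
\[
 \alpha_++\alpha_-=-\pi m'+2\sum_a\delta_a+\pi\sigma .
\]
Multiplying \eqref{eq:alphaplus} by $e^{-i(\alpha_++\alpha_-)/2}$ gives
\eqref{eq:maslov}.
\end{proof}

\section{Main Asymptotic Theorem}
\label{sec:main}

\begin{theorem}[Lorentzian Ponzano--Regge formula]\label{thm:main}
Fix the causal type of each edge, and a compact set
$\mathcal L\subset(0,\infty)^6$ of admissible lengths on which
$\det\Gamma\neq0$. Consider labels with $(L_e)\in\lambda\mathcal L$ and
arbitrary signs $\varepsilon_e$. The following estimates hold uniformly as
$\lambda\to\infty$.
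\begin{enumerate}
\item If $\det\Gamma<0$, then, with $\theta_e$ and $\phi$ as in
\eqref{eq:angles} and \eqref{eq:counts},
\[
 |\sixj|=\frac1{\sqrt{12\pi V}}
 \Big|\cos\Big(\sum_eL_e\theta_e+\phi\Big)\Big|+O(\lambda^{-5/2}).
\]
\item If $\det\Gamma>0$, then $\sixj=O(\lambda^{-k})$ for every $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By compactness we may assume that $L/\lambda$ is near one point of
$\mathcal L$. If $\det\Gamma>0$, there are no geometric points, by
Lemmas~\ref{lem:tetra} and~\ref{lem:critical}. Then
Proposition~\ref{prop:local} with $\chi=0$ proves the second statement.

Let $\det\Gamma<0$. There are two geometric points $u^+$ and $u^-$. They come
from the edge system $Y$ with $v=6V$ and from $-Y$. They depend smoothly on the
lengths and are nondegenerate by Lemma~\ref{lem:flip}. The real part of $\Phi$
is maximal at both. Proposition~\ref{prop:local} and stationary phase with a
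complex phase \cite[Theorem~7.7.5]{Hormander} give
\[
 4\pi^2\sixj=I_+\big(1+O(\lambda^{-1})\big)+I_-\big(1+O(\lambda^{-1})\big)
 +O(\lambda^{-k}).
\]
Here $I_\pm$ is the value of the integrand of \eqref{eq:config} at $u^\pm$,
multiplied by
\[
 (2\pi)^{(3+m)/2}\,\big(4^m|\det{}'Q|\big)^{-1/2}\,e^{-i\alpha_\pm/2}.
\]

\emph{The amplitude.} Use \eqref{eq:size} and \eqref{eq:absdet}. The factors
$|W_a|$ and $|u_{ab}-u_{ba}|$ cancel, and we get
\begin{equation}\label{eq:amplitude}
 |I_\pm|^2=\frac{C^2\,(2\pi)^{3+m}}{4^m\cdot24V\prod_{\tl}2L_e}
 =\big(1+O(\lambda^{-1})\big)\frac{(2\pi)^3}{24V}.
\end{equation}

\emph{The action.} Let $\rho_a\in G$ be the half-turn that fixes $N_a$ and
acts as $-1$ on the plane of the face $a$. It sends $X_{ab}$ to $-X_{ab}$. So
it exchanges the two zeros of $X_{ab}$, and $u^-_{ab}=\rho_au^+_{ab}$. By
\eqref{eq:average}, the ratio of the integrands at $u^-$ and $u^+$ has the
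phase of $\prod_{a\neq b}J(\rho_a,u^+_{ab})^{-1}$.

Fix $e=ab$ with $a<b$, and put $u=u^+_{ab}$. Since $\rho_a$ preserves the
vector field $N_a$, we have $\rho_a'(u)=N_a(u^*)/N_a(u)$, and similarly for
$b$. By \eqref{eq:edge},
\begin{equation}\label{eq:holonomy}
 \rho_a'(u)\,\rho_b'(u^*)=\frac{\rho_a'(u)}{\rho_b'(u)}=\frac{Z_e^*}{Z_e}.
\end{equation}
We have $\Delta=-6iV$. On a timelike edge, $Z_e=\gamma_{ab}+6iVL_e$ has
argument $\theta_e$, and $Z_e^*=\bar Z_e$. This edge contributes
\[
 (Z_e^*/Z_e)^{-n_e}=e^{i(2L_e+1)\theta_e}.
\]
On a spacelike edge, $Z_e=\gamma_{ab}+6VL_e$ and $Z_e^*=\gamma_{ab}-6VL_e$.
Their product $\gamma_{aa}\gamma_{bb}$ is negative exactly when the edge is
mixed. This edge contributes $|Z_e^*/Z_e|^{iL_e}=e^{2iL_e\theta_e}$, with an
additional factor $(-1)^{\varepsilon_e}$ if it is mixed.

\emph{The constant phase.} On a mixed edge $Z_e>0>Z_e^*$. On any other
spacelike edge, $Z_e$ has the sign of $\gamma_{ab}$. Hence
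\eqref{eq:maslov} reads
\[
 e^{i(\alpha_+-\alpha_-)/2}=i^{\sigma-1}(-1)^\nu\prod_{e\ \tl}e^{-i\theta_e}.
\]
Multiplying by the edge contributions, we find
\[
 I_-/I_+=\exp\Big(2i\sum_eL_e\theta_e+2i\phi\Big).
\]
Therefore $|I_++I_-|=2|I_+|\,|\cos(\sum_eL_e\theta_e+\phi)|$. By
\eqref{eq:amplitude}, $2|I_+|/4\pi^2=(1+O(\lambda^{-1}))(12\pi V)^{-1/2}$.
Since $V$ has order $\lambda^3$, the first statement follows.
\end{proof}

\begin{remark}
The signs in \eqref{eq:angles} are those for which the Schl\"afli identity
$\sum_eL_e\,d\theta_e=0$ holds. In the symmetric polarization, $\Phi$ is linear
in $\ell_e$ with coefficient $\log\big(R_{ab}R_{ba}/(u_{ab}-u_{ba})^2\big)$. By
\eqref{eq:holonomy}, the values of this coefficient at the two critical points
differ by $\log(Z_e^*/Z_e)$. Since $d\Phi=0$ at both points, varying the
lengths gives $\sum_e\ell_e\,d\log(Z_e^*/Z_e)=0$, which is the stated identity.
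Thus $\sum_eL_e\theta_e$ is the Regge action, and its derivative with respect
to $L_e$ is $\theta_e$.
\end{remark}

\section{Discussion and Outlook}
\label{sec:outlook}

Theorem~\ref{thm:main} shows that the $6j$ symbol of the Lorentz group has the
semiclassical behavior that the Lorentzian state sums require, for every
assignment of spacelike and timelike edges. Lorentzian tetrahedra give
oscillating terms. Euclidean tetrahedra, and tetrahedra in a space with two
timelike directions, are suppressed. The amplitude has the same form as in the
compact case. The causal structure enters through the angles and through the
constant $\phi$. To leading order, the sign characters of the principal series
are visible only on edges where a spacelike face meets a timelike one.

Two degenerations remain to be understood. When $V\to0$, the determinant
\eqref{eq:det} vanishes, and one expects an Airy transition. When a face
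becomes null, one of its exponents $c_e$ or $\Sigma$ vanishes. Case 2 of
Proposition~\ref{prop:local} then fails, so a formula for null faces will have
to take the boundary of the configuration space into account.

For $\mathrm{SU}(1,1)$ and its covers, a face with three principal series
carries a two-dimensional space of intertwiners, and the symbol acquires
multiplicity indices. We have not treated that case. It would also be natural
to treat general trivalent graphs, as is done for $\mathrm{SU}(2)$ in
\cite{CM}. The results of Section~\ref{sec:faces} apply to them unchanged, but
the list of boundary divisors is longer.

\appendix
\section{A Direct Check with One Spacelike Face}

This appendix evaluates the leading term in one example without using
Section~\ref{sec:hessian}. It is not part of the proof.

Take six principal series with all $\varepsilon_e=0$. Let the base be
equilateral with side $\lambda$, and let the three lateral edges have length
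$r\lambda$ with $r$ small. The base is spacelike and the lateral faces are
timelike. One finds $\sigma=1$ and $\nu=3$, so that $\phi=3\pi/2$. We give the
limiting values as $r\to0$. The volume is $V=\lambda^3/12$, and the base angles
have $|\theta_e|=\frac12\log3$. The leading term of the theorem becomes
\begin{equation}\label{eq:prediction}
 (\pi\lambda^3)^{-1/2}\,\big|\sin\big(\tfrac32\lambda\log3\big)\big| .
\end{equation}

Now use angles modulo $\pi$ on $\R\mathrm P^1$, so that differences of points
become sines. Fix the base points at $x_a=a\pi/3$, for $a\in\mathbb Z/3$. The
phase of \eqref{eq:config} is $i\lambda\psi$, where
\[
 \psi(y_1,y_2,y_3)=\sum_a\log
 \left|\frac{\sin(y_a-y_{a+1})}{\sin(x_a-y_a)\,\sin(x_a-y_{a+1})}\right| .
\]
The amplitude is $|W_4/W_1W_2W_3|^{1/2}$, where the base is the face $4$. The
two critical points have the following data.

\begin{center}
\renewcommand{\arraystretch}{1.3}
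\begin{tabular}{@{}lcc@{}}
\hline
Critical point&$y_a=x_a-\pi/6$&$y_a=x_a+\pi/3$\\ \hline
Eigenvalues of $\psi''$&$8,\ 4,\ 4$&$\frac83,\ -\frac43,\ -\frac43$\\
$|W_4/W_1W_2W_3|$&$64$&$64/27$\\ \hline
\end{tabular}
\end{center}

Both contributions have squared modulus $(2\pi)^3/2\lambda^3=(2\pi)^3/24V$. The
critical values differ by $3\log3$. The signatures are $3$ and $-1$, which
gives a relative sign $-1$. Adding the two contributions and dividing by
$4\pi^2$ reproduces \eqref{eq:prediction}, with no shift by $\pi/4$.

\end{document}
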